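\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,enumerate,geometry,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}
\onehalfspace

\title{Distance Dominating Sets inducing Large Components\\ in Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matheson and Tarjan conjectured that large plane triangulations of order $n$ have domination number at most $n/4$.
We prove the distance version of this conjecture for all large radii $r$:
if $n\geq 3r+1$, then $\lfloor\frac{n}{3r+1}\rfloor$ balls of radius $r$ cover all vertices, which is best possible for every such $n$.
More generally, if the centers have to induce components of order at least $k$, the ratio $r/k$ exceeds an absolute constant, and $n\geq 3(r+k)-2$, then the sharp bound is $\frac{kn}{3(r+k)-2}$.
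Some condition on $r/k$ is needed, because the bound fails for $k\geq 9r$.
The same proof gives sharp bounds for near-triangulations and for simplicial polytopes of every dimension at least $3$.
\end{abstract}

\section{Introduction}

Let $k$ and $r$ be positive integers, and let $G$ be a connected graph of order at least $k$.
We write $\gamma_{k,r}(G)$ for the least order of a set $D$ of vertices such that every vertex of $G$ is within distance $r$ of $D$, and every component of $G[D]$ has at least $k$ vertices.
Thus, $\gamma_{1,1}$ is the domination number, $\gamma_{2,1}$ is the total domination number, and $\gamma_{1,r}$ is the distance-$r$ domination number.
For maximal outerplanar graphs, sharp bounds are known whenever $k=1$ or $r=1$.

\begin{theorem}[Alvarado, Dantas, and Rautenbach \cite{adr1}]\label{tdist}
Every maximal outerplanar graph $G$ of order $n\geq 2r+1$ satisfies $\gamma_{1,r}(G)\leq\frac{n}{2r+1}$.
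\end{theorem}

\begin{theorem}[Alvarado, Dantas, and Rautenbach \cite{adr2}]\label{tcomp}
For each $k$, all but finitely many maximal outerplanar graphs $G$ of order $n\geq 2k+1$ satisfy $\gamma_{k,1}(G)\leq\frac{kn}{2k+1}$.
\end{theorem}

Theorem \ref{tcomp} unifies results of Matheson and Tarjan \cite{mt} and of Dorfling, Hattingh, and Jonck \cite{dhj}.
Plane triangulations should allow better bounds, but the right constants have been hard to establish.
Matheson and Tarjan \cite{mt} conjectured $\gamma_{1,1}\leq n/4$ for large $n$; the published bounds are $17n/53$, due to \v{S}pacapan \cite{sp}, and $2n/7$, due to Christiansen, Rotenberg, and Rutschmann \cite{crr}.
Claverol et al.~\cite{cl} proved $\gamma_{2,1}\leq 2n/5$ for near-triangulations of order at least $5$, with two exceptions, and conjectured $n/3$ for triangulations.
For larger $r$, there are the bound $\gamma_{1,r}\leq n/(r+1)$ of Meir and Moon \cite{mm} for connected graphs, refinements in terms of the minimum degree \cite{de}, and results on triangular grids \cite{gn}.
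We know of no earlier sharp bound for triangulations with $r\geq 2$.

We determine the sharp bound whenever $r/k$ is large, and show that it is false whenever $r/k$ is small.

\begin{theorem}\label{tmain}
Let $k$ and $r$ be positive integers, and let $b=3(r+k)-2$.
\begin{enumerate}[(i)]
\item If $r\geq\max\{10^9,1800k\}$, then every plane triangulation $G$ of order $n\geq b$ satisfies
$$\gamma_{k,r}(G)\leq\left\lfloor\frac{kn}{b}\right\rfloor.$$
Equality is attained for every multiple $n$ of $b$, and, if $k=1$, for every $n\geq b$.
\item If $k\geq 9r$, then there are a constant $c>k/b$ and plane triangulations $G$ of arbitrarily large order $n$ with $\gamma_{k,r}(G)\geq cn$.
\end{enumerate}
\end{theorem}

For $k=1$, the bound is $\lfloor n/(3r+1)\rfloor$, and putting $r=1$ in this expression gives the value conjectured by Matheson and Tarjan.
Our method needs a large radius, and it does not settle either of the two conjectures for $r=1$.
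We have not optimized the numerical constants.

The proof uses only three properties of triangulations.
For an integer $\kappa\geq 2$, let ${\cal T}_\kappa$ be the class of all graphs $G$ such that
\begin{itemize}
\item $G$ is $\kappa$-connected,
\item the binary cycle space of $G$ is generated by triangles, and
\item every set $S$ of $\kappa$ vertices for which $G-S$ is disconnected is a clique.
\end{itemize}

\begin{theorem}\label{tgen}
Let $\kappa\geq 2$, $k$, and $r$ be positive integers with $r\geq\max\{3\cdot 10^6\kappa^5,200\kappa^2k\}$, and let $b=\kappa(r+k-1)+1$.
Every graph $G$ in ${\cal T}_\kappa$ of order $n\geq b$ satisfies $\gamma_{k,r}(G)\leq kn/b$.
\end{theorem}

Plane triangulations of order at least $4$ belong to ${\cal T}_3$, so Theorem \ref{tgen} contains the upper bound in Theorem \ref{tmain}.
By Lemma \ref{lbasic}(ii) below, all $2$-connected near-triangulations belong to ${\cal T}_2$.
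For them, we obtain $\frac{kn}{2(r+k)-1}$, an expression that specializes to those in Theorems \ref{tdist} and \ref{tcomp}.
For $d\geq 3$, the graph of a simplicial $d$-polytope belongs to ${\cal T}_d$: it is $d$-connected by Balinski's theorem, the boundary complex is simply connected, and, by Alexander duality, a separating set of $d$ vertices induces the boundary of a simplex.
We will see that Theorem \ref{tgen} is sharp for each of these classes.

The proof has two parts.
Long thin tubes with a closed end are the only places where nothing may be wasted, and we count them exactly.
The rest of the graph is dominated along a tree, and we show that this always leaves vertices to spare.

\section{Results}

Until the end of the proof of Theorem \ref{tgen}, let $\kappa$, $k$, $r$, $b$, $G$, and $n$ be as in its statement, and let $V=V(G)$. Let
$$\lambda=\frac{r}{200\kappa}\quad\mbox{ and }\quad\ell=2000\kappa^3.$$
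The hypotheses imply
\begin{equation}\label{econst}
7.5\kappa\ell\leq\lambda,\qquad \kappa k\leq\lambda,\qquad\mbox{and}\qquad 2\kappa k\leq b\leq\kappa r+\lambda.
\end{equation}
The distance in $G$ between two vertices or sets is denoted by $d(\cdot,\cdot)$.
For a vertex or set $X$, let $B(X,t)$ be the set of vertices within distance $t$ of $X$.
For a set $X$, let $N(X)=B(X,1)\setminus X$.

A {\it cap} is a non-empty set $K$ of vertices such that $G[K]$ is connected, $|N(K)|=\kappa$, and $K\cup N(K)\neq V$.
Note that $N(K)$ is a clique.
The {\it depth} $h(K)$ of $K$ is the maximum of $d(u,N(K))$ over $u\in K$, and a vertex attaining it is a {\it tip} of $K$.
If $K\subseteq K'$ are caps, then $h(K)\leq h(K')$.

\begin{lemma}\label{lbasic}
The following statements hold.
\begin{enumerate}[(i)]
\item $|B(X,t)|\geq\min\{n,|X|+\kappa t\}$ for every non-empty set $X$ and every integer $t\geq 0$.
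\item An inclusion-minimal set separating two given vertices induces a connected graph.
\item If $K$ and $K'$ are caps with $|K|+|K'|+\kappa\leq n$, then one contains the other, or $d(K,K')\geq 2$.
\end{enumerate}
\end{lemma}
{\it Proof:} (i) Either $X\cup N(X)=V$ or $|N(X)|\geq\kappa$. Now use induction on $t$.

\medskip

\noindent (ii) This is a standard fact.
Let $S$ be such a set, and let $A$ and $A'$ be the components of $G-S$ containing the two vertices.
Every vertex of $S$ has neighbors in both.
Suppose that $S$ splits into non-empty sets $S_1$ and $S_2$ with no edge between them.
Every triangle contains an even number of edges between $A$ and $S_1$.
On the other hand, a cycle that runs from $S_1$ through $A$ to $S_2$, and returns through $A'$, contains exactly one such edge. This cycle is not a sum of triangles, which is a contradiction.

\medskip

\noindent (iii) Otherwise, $N(K)$ meets $K'$, and $N(K')$ meets $K$.
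As both are cliques, we have $N(K)\subseteq K'\cup N(K')$ and $N(K')\subseteq K\cup N(K)$.
Hence, $N(K\cup K')$ is contained in $N(K)\cap N(K')$, which has fewer than $\kappa$ elements.
Since $G$ is $\kappa$-connected, this forces $n<|K|+|K'|+\kappa$. $\Box$

\medskip

\noindent For a cap $K$, let
$$F(K)=\bigcap_{w\in K}B(w,r)$$
be the set of vertices that dominate all of $K$ at distance $r$.
Our next lemma says that, for a deep and small cap, this intersection satisfies the same lower bound as a single ball.

\begin{lemma}\label{lcap}
If $K$ is a cap with tip $u$, depth $h>\kappa^2$, and $|K|\leq\kappa(r-3)$, then
\begin{enumerate}[(i)]
\item $K\cup N(K)\cup B(u,r-1)\subseteq F(K)$, and
\item $|F(K)|\geq\kappa r+1$.
\end{enumerate}
\end{lemma}
{\it Proof:} Let $L_0=N(K)$, and, for $1\leq j\leq h$, let $L_j$ be the set of vertices of $K$ at distance $j$ from $L_0$.
Each of $L_1,\ldots,L_{h-1}$ separates $u$ from $L_0$, and so has at least $\kappa$ elements.
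In particular, $h\leq r-3$.

\medskip

\noindent (i) Two vertices of $K$ are joined by $\kappa$ internally disjoint paths.
As $L_0$ is a clique, these paths can be chosen within $K\cup L_0$, and one of them has length at most $|K|/\kappa+2<r$.
Thus, $K\subseteq F(K)$.
For $w\in K$ and $y\notin K$, we have
\begin{equation}\label{eout}
d(w,y)\leq h+1+d(L_0,y)\leq d(u,y)+1,
\end{equation}
which gives the remaining inclusions.

\medskip

\noindent (ii) Recall that $n\geq\kappa r+1$.
By (\ref{eout}), the set $F(K)$ contains $B(K\cup L_0,r-h-1)$, which has at least $\min\{n,|K|+\kappa(r-h)\}$ elements.
So we may assume that $|K|\leq\kappa h$.
Then at most $\kappa-1$ of the layers $L_1,\ldots,L_{h-1}$ have more than $\kappa$ elements.
Since $h>\kappa^2$, there are $\kappa$ consecutive layers among them that have order exactly $\kappa$.

For $w\in L_h$, let $Z_j(w)$ be the non-empty set of vertices in $L_j$ at distance $h-j$ from $w$.
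The set $Z_{j-1}(w)$ consists of all neighbors of $Z_j(w)$ in $L_{j-1}$.
Suppose that $Z_0(w)$ and $Z_0(w')$ are incomparable under inclusion for some $w,w'\in L_h$.
Then so are $Z_j(w)$ and $Z_j(w')$ for every $j$; in particular, $Z_j(w)\neq L_j$.

Let $1\leq j<h$ be such that $|L_j|=\kappa$.
The set
$$S=\big(L_j\setminus Z_j(w)\big)\cup Z_{j-1}(w)$$
separates $Z_j(w)$ from $L_{j-1}\setminus Z_{j-1}(w)$, so $|S|\geq\kappa$.
If $|S|=\kappa$, then $S$ is a clique.
In that case, a vertex of $Z_j(w')\setminus Z_j(w)$ is adjacent to all of $Z_{j-1}(w)$, which gives the contradiction $Z_{j-1}(w)\subseteq Z_{j-1}(w')$.
Hence, $|S|>\kappa$, that is, $|Z_{j-1}(w)|>|Z_j(w)|$.
Along $\kappa$ consecutive layers of order $\kappa$, this produces $\kappa$ distinct integers between $1$ and $\kappa-1$, which is impossible.

Therefore, the sets $Z_0(w)$ with $w\in L_h$ form a chain. Let $Z_0(u^*)$ be its least element.
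For $y\in L_0$, the distance $d(w,y)$ is $h$ or $h+1$ if $w\in L_h$, and it is at most $h$ if $w\in K\setminus L_h$.
It follows that $d(w,y)\leq d(u^*,y)$ for all $w\in K$ and $y\in L_0$, and hence for all $w\in K$ and $y\notin K$.
Together with (i), we obtain $B(u^*,r)\subseteq F(K)$, and Lemma \ref{lbasic}(i) finishes the proof. $\Box$

\medskip

\noindent The following lemma dominates an arbitrary set of vertices and assigns a private region to each center.
A region can only be small if it contains a deep cap.
The last step of the construction is the classical greedy argument that matches coverings with packings in trees \cite{mm,sl}.

\begin{lemma}\label{ltree}
Let $z\in V$ and $X\subseteq V$.
There are sets $C\subseteq V$ and $Y\subseteq X$ with $|C|\leq|Y|$ and $X\subseteq B(C,r-1)$, as well as sets $W(x,\sigma)\subseteq B(x,\sigma)$ for all $x\in Y$ and all integers $\sigma$ with $r/2\leq\sigma\leq r$, such that the following holds.
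\begin{enumerate}[(i)]
\item $W(x,\sigma)\cap W(x',\sigma')=\emptyset$ whenever $x\neq x'$.
\item If $|Y|\geq 2$, then $|W(x,\sigma)|\geq\kappa\sigma-\lambda$.
\item At most one vertex of $Y$ is {\em exceptional}, and such a vertex has distance less than $r$ from $z$.
If $x\in Y$ is not exceptional, $w=|W(x,\sigma)|$, and $h$ is an integer with
$$1\leq h\leq H:=(\kappa+1)\sigma-w-2\lambda,$$
then $x$ lies in a cap of depth at least $h$ and order at most $w-\kappa(H-h)$.
\end{enumerate}
\end{lemma}
{\it Proof:} We grow a tree $T$ in $G$, starting from its root $z$.
As long as some vertex has distance $\ell$ from the current tree, we take a shortest path $v_0v_1\ldots v_\ell$ from the tree to such a vertex, and add $v_1,\ldots,v_\ell$ in this order.
We always choose $v_0$ as the oldest neighbor of $v_1$ in the tree.
The path $v_0\ldots v_\ell$ is a {\it branch}.
In the end, every vertex is within distance $\ell-1$ of $T$.
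We regard each vertex of $T$ as one of its own descendants.

Consider a branch $v_0\ldots v_\ell$, added to the tree $T'$, and an index $i$ with $\kappa<i<\ell$.
The vertices at distance $i$ from $T'$ separate $z$ from $v_\ell$.
Let $S$ be a minimal subset of them that does so.
Then $v_i\in S$, $|S|\geq\kappa$, and $G[S]$ is connected by Lemma \ref{lbasic}(ii).
\begin{itemize}
\item If $|S|=\kappa$, then $v_i$ is {\it narrow}. Let $Q(v_i)$ be the clique $S$, and let $K(v_i)$ be the vertex set of the component of $G-S$ containing $v_\ell$. This set is a cap.
\item If $|S|>\kappa$, then $v_i$ is {\it wide}. Let $Q(v_i)$ consist of $\kappa+1$ vertices of $S$ within distance $\kappa$ of $v_i$.
\end{itemize}
The vertices of $Q(v_i)$ have distance exactly $i>\kappa$ from $T'$, and distance at most $\kappa$ from the enlarged tree.
Hence, all the sets $Q(v)$ are pairwise disjoint.

\begin{claim}\label{cdesc}
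If $v_i$ is narrow, then all descendants of $v_{i+1}$ lie in $K(v_i)$, and all vertices of $T$ in $K(v_i)\cup Q(v_i)$ are descendants of $v_{i-1}$.
\end{claim}
{\it Proof of Claim \ref{cdesc}:}
Both statements hold just after the branch of $v_i$ is added.
Let $w_0\ldots w_\ell$ be a later branch.
Since $Q(v_i)\subseteq B(v_i,1)$, only $w_0$ and $w_1$ can lie in $Q(v_i)$.
If $w_1$ does, then its oldest neighbor $w_0$ in the tree is $v_{i-1}$ or $v_i$.
If $w_0$ does, then, by induction, it is a descendant of $v_{i-1}$ but not of $v_{i+1}$.
In both cases, the new vertices are descendants of $v_{i-1}$ but not of $v_{i+1}$.
In the remaining case, the branch avoids $Q(v_i)$, so it lies in the same component of $G-Q(v_i)$ as $w_0$, and induction applies. $\Box$

\medskip

\noindent Define $\varphi:V\to V(T)$ as follows.
If $y\in Q(v)$ for some $v$, then $\varphi(y)=v$; otherwise, $\varphi(y)$ is a vertex of $T$ closest to $y$.
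In either case, $d(y,\varphi(y))\leq\ell-1$.

Let $\rho=r-\ell$, and start with $C=Y=\emptyset$.
As long as there is some $x\in X$ such that $\varphi(x)$ has $T$-distance more than $\rho$ from $C$, choose one for which $\varphi(x)$ is deepest in $T$.
Add $x$ to $Y$, and add to $C$ the ancestor $c$ of $\varphi(x)$ at $T$-distance $\rho$.
If there is no such ancestor, then let $c=z$ and call $x$ exceptional; in this case, $d(x,z)<r$ and the process stops.
At the end, $X\subseteq B(C,r-1)$.

If $x'$ is chosen after $x$, then $\varphi(x')$ is no deeper than $\varphi(x)$ and has $T$-distance more than $\rho$ from $c$.
So it is not a descendant of $c$, and its $T$-distance from $\varphi(x)$ exceeds $2\rho$.
Let $W(x,\sigma)$ be the set of vertices whose image under $\varphi$ is within $T$-distance $\sigma-2\ell$ of $\varphi(x)$.
Then $W(x,\sigma)\subseteq B(x,\sigma)$, and (i) holds.

For (ii) and (iii), fix $x$ and $\sigma$, and let $W=W(x,\sigma)$, $w=|W|$, and $s=\sigma-3\ell$.
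We may assume $w\leq 2\kappa r$, as both statements are trivial otherwise.
Let $P:y_0y_1\ldots y_s$ be a path in $T$ with $y_0=\varphi(x)$.
If $x$ is not exceptional, then we let $P$ lead towards $z$.
If $x$ is exceptional, then only (ii) is at issue, and $P$ exists because $|Y|\geq 2$.

Let ${\cal B}$ be the set of branches that lie entirely within $T$-distance $s+\ell$ of $y_0$.
They contain every edge of $T$ whose ends are within $T$-distance $s$ of $y_0$.
Let $\beta=|{\cal B}|$, let $e=\ell\beta-s$ be the number of their edges outside $P$, and let $\omega$ be the number of wide vertices created by these branches.
Counting the sets $Q(v)$, we obtain
\begin{equation}\label{eweight}
w\geq\kappa(\ell-\kappa-1)\beta+\omega=\kappa s+\kappa e+\omega-\kappa(\kappa+1)\beta.
\end{equation}
The first inequality gives $\beta\leq 3r/\ell$, that is, $\kappa^2\beta\leq 0.3\lambda$.
By (\ref{econst}) and (\ref{eweight}),
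$$w\geq\kappa\sigma-3\kappa\ell-1.5\kappa^2\beta\geq\kappa\sigma-\lambda,$$
which is (ii).

Now let $x$ be not exceptional, and let $h$ be as in (iii).
For $1\leq t\leq s-e-2$, write $y_t=v_i$, where $v_0\ldots v_\ell$ is the branch in ${\cal B}$ that contains the edge $y_ty_{t+1}$.
Call $y_t$ {\it good} if it is narrow and $y_{t-1}=v_{i+1}$.
Apart from wide vertices, each branch accounts for at most $\kappa+2$ vertices that are not good: those with $i\leq\kappa$ or $i=\ell$, and its deepest vertex on $P$.
By (\ref{econst}) and (\ref{eweight}), the number $m$ of good vertices satisfies
\begin{align*}
m&\geq s-e-2-\omega-(\kappa+2)\beta\\
&\geq(\kappa+1)s-w-2-(\kappa^2+2\kappa+2)\beta\\
&\geq(\kappa+1)\sigma-w-3(\kappa+1)\ell-2-0.75\lambda\ \geq\ H+2\ell.
\end{align*}
Let $g_1,\ldots,g_m$ be the good vertices in their order along $P$, and let $Q_j=Q(g_j)$ and $K_j=K(g_j)$.
By Claim \ref{cdesc}, $y_0\in K_1$ and $g_j\in K_{j+1}$.
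The clique $Q_j$ contains $g_j$ and avoids $Q_{j+1}$, so $Q_j\subseteq K_{j+1}$.
The graph $G-K_{j+1}$ is connected, contains $z$, and avoids $Q_j$, so it also avoids $K_j$.
Hence, $K_j\cup Q_j\subseteq K_{j+1}$, and, consequently,
\begin{equation}\label{enest}
d(K_j,Q_{j'})>j'-j\quad\mbox{ for }j\leq j'.
\end{equation}

Let $j=h+\ell$, so that $j\leq m-\ell$.
Since $d(x,y_0)<\ell$, it follows from (\ref{enest}) that $x\in K_j$ and $h(K_j)\geq d(x,Q_j)\geq h$.
It also follows that $\varphi(K_j)\subseteq K_m$.
Let $g_m=y_t$. By Claim \ref{cdesc}, the set $\varphi(K_j)$ consists of descendants of $y_{t+1}$.
Each such descendant is within $T$-distance $s$ of $y_0$, since, otherwise, at least $s-t-1>e$ of the first $s$ edges of its $T$-path from $y_0$ would lie outside $P$.
Therefore, $K_j\subseteq W$.
Finally, $Q_j,\ldots,Q_m$ are disjoint subsets of $W\setminus K_j$, and so $|K_j|\leq w-\kappa(m-j)\leq w-\kappa(H-h)$. $\Box$

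\medskip

\noindent We can now combine the two counts.

\medskip

\noindent {\it Proof of Theorem \ref{tgen}:}
If some vertex is within distance $r$ of all others, then any connected set of $k$ vertices containing it shows that $\gamma_{k,r}(G)\leq k\leq kn/b$.
So we assume that there is no such vertex.
Then Lemma \ref{ltree}, applied with $X=V$, yields $|Y|\geq 2$, and hence $n\geq 2\kappa r-2\lambda$.

A {\it spike} is a cap that is maximal under inclusion among the caps of order at most $\kappa r-3\lambda$ and depth at least $0.8r$.
It is {\it long} if its depth is at least $r-10\lambda$.
Lemma \ref{lcap} applies to all spikes. Fix a tip $u_K$ of each spike $K$.
By Lemma \ref{lbasic}(iii), distinct spikes $K$ and $K'$ satisfy $d(K,K')\geq 2$, and so
\begin{equation}\label{etips}
d(u_K,u_{K'})\geq h(K)+h(K')\geq 1.6r.
\end{equation}
Let $\delta(K,K')=d(F(K),F(K'))$.
If $F(K')$ meets $K$, then it contains the clique $N(K)$, which is also contained in $F(K)$; the same holds with $K$ and $K'$ exchanged.
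Together with Lemma \ref{lcap}(i), this shows that some shortest path between $F(K)$ and $F(K')$ avoids $K\cup K'$.
We call it a {\it link} of $K$ and $K'$.

We build a set $D_1$ in three steps. Each spike $K$ that is {\it treated} in one of the steps receives a set $R(K)$.
\begin{enumerate}[1.]
\item Choose a maximal collection of disjoint pairs $\{K,K'\}$ of spikes with $\delta(K,K')<k$.
For each pair, add to $D_1$ a connected set of $k$ vertices containing a link.
For every spike $K$ in such a pair, let $R(K)=B(u_K,\lfloor 0.55r\rfloor)$.
\item As long as two untreated long spikes $K$ and $K'$ satisfy $\delta(K,K')\leq 2k-2$, choose such a pair with least $\delta=\delta(K,K')$.
By Step 1, $\delta\geq k$.
Add the $\delta+1$ vertices of a link to $D_1$, and let $R(K)=B(F(K),\delta-k)$ and $R(K')=B(F(K'),\delta-k)$.
\item For each long spike $K$ that is still untreated, add to $D_1$ a connected set of $k$ vertices meeting $N(K)$, and let $R(K)=B(F(K),k-1)$.
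\end{enumerate}
For every treated spike $K$, the set $D_1$ meets $F(K)\setminus K$.
In Steps 2 and 3, we have $R(K)\subseteq B(u_K,r+k-1)$.
Let $R$ be the union of all sets $R(K)$.

\begin{claim}\label{cres}
$|R|\geq b|D_1|/k$.
\end{claim}
{\it Proof of Claim \ref{cres}:}
We first check that $R(K)$ and $R(K')$ are disjoint for distinct treated spikes $K$ and $K'$, where $K$ was treated no later than $K'$.
If $K$ was treated in Step 1, this follows from (\ref{etips}) and $k<0.05r$.
If $K$ was treated in Step 2 with the value $\delta$, then $\delta(K,K')\geq\delta>(\delta-k)+(k-1)$.
If $K$ was treated in Step 3, then $\delta(K,K')>2(k-1)$.

It remains to count, using Lemma \ref{lbasic}(i), Lemma \ref{lcap}(ii), and (\ref{econst}).
A pair in Step 1 contributes at least $2\kappa\lfloor 0.55r\rfloor\geq b$ vertices to $R$.
A pair in Step 2 contributes at least
$$2\big(\kappa r+1+\kappa(\delta-k)\big)=2b-2\kappa(2k-1-\delta)\geq 2b-\frac{b}{k}(2k-1-\delta)=\frac{b}{k}(\delta+1).$$
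A spike in Step 3 contributes at least $\kappa r+1+\kappa(k-1)=b$. $\Box$

\medskip

\noindent Let $X_1$ be the set of vertices $x$ that lie in no spike and satisfy $d(x,D_1)>r$.
Let $X_2$ be the set of tips $u_K$ of untreated spikes $K$ with $d(u_K,D_1)\geq r$.
Here, the distance to the empty set is infinite.
We apply Lemma \ref{ltree} to $X=X_1\cup X_2$, choosing $z\in D_1$ if $D_1\neq\emptyset$, and obtain $C$ and $Y$.
Let $D$ arise from $D_1$ by adding, for every $c\in C$, a connected set of $k$ vertices containing $c$.
All components of $G[D]$ have order at least $k$.
By Lemma \ref{lcap}(i), the set $D$ meets $F(K)$ for every spike $K$, treated or not.
Hence, every vertex is within distance $r$ of $D$, and
\begin{equation}\label{esize}
\gamma_{k,r}(G)\leq|D_1|+k|Y|.
\end{equation}
For $x\in Y$, let $W_x=W(x,\sigma)$, where $\sigma=\lfloor r-21\lambda\rfloor$ if $x\in X_1$, and $\sigma=r-1$ if $x\in X_2$.

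\begin{claim}\label{cdisj}
$W_x\cap R=\emptyset$ for every $x\in Y$.
\end{claim}
{\it Proof of Claim \ref{cdisj}:}
Let $K$ be a treated spike of depth $h$.

First, let $x\in X_1$.
A vertex $c$ of $D_1$ in $F(K)\setminus K$ satisfies $d(c,N(K))\leq r-h$.
Since $r+1\leq d(x,c)\leq d(x,N(K))+1+r-h$, we obtain $d(x,N(K))\geq h$, and so $d(x,u_K)\geq 2h$.
If $K$ was treated in Step 1, then $2h\geq 1.6r>\sigma+0.55r$.
Otherwise, $K$ is long, and $2h\geq 2r-20\lambda>\sigma+(r+k-1)$.
In both cases, $B(x,\sigma)$ avoids $R(K)$.

Next, let $x=u_{K'}\in X_2$.
If $K$ was treated in Step 1, then (\ref{etips}) applies.
Otherwise, $\delta(K,K')\geq k$, while $W_x\subseteq B(x,r-1)\subseteq F(K')$ and $R(K)\subseteq B(F(K),k-1)$. $\Box$

\begin{claim}\label{cheavy}
If $x\in Y$ is not exceptional, then $|W_x|\geq\kappa r+4\lambda$.
\end{claim}
{\it Proof of Claim \ref{cheavy}:}
Suppose that $w=|W_x|<\kappa r+4\lambda$, and let $H$ be as in Lemma \ref{ltree}(iii).
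For every integer $h$ with $0.8r\leq h\leq H-3.5\lambda$, that lemma places $x$ in a cap of depth at least $h$ and order at most $w-7\lambda<\kappa r-3\lambda$.
Thus, $x$ lies in a spike of depth at least $h$.

If $x\in X_1$, then
$$H>r-(\kappa+1)(21\lambda+1)-6\lambda\geq r-36\kappa\lambda=0.8r+4\kappa\lambda.$$
So we may take $h=\lceil 0.8r\rceil$, although $x$ lies in no spike.
If $x\in X_2$, then $H>r-6\lambda-\kappa-1$, and we may take $h=\lceil r-10\lambda\rceil$.
So the unique spike containing $x$ is long, although it is untreated.
Both cases are contradictory. $\Box$

\medskip

\noindent If no vertex of $Y$ is exceptional, then Claim \ref{cheavy} and (\ref{econst}) give $\sum_{x\in Y}|W_x|\geq b|Y|$.
Suppose that some vertex of $Y$ is exceptional.
Then $D_1=\emptyset$ by the choice of $z$ and $X$.
If $|Y|=1$, we are done by (\ref{esize}).
Otherwise, we redefine $W_x$ as $W(x,r)$ for the exceptional vertex $x$. Claim \ref{cdisj} remains true, since $R=\emptyset$.
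By Lemma \ref{ltree}(ii), this set has at least $b-2\lambda$ elements, while all other sets $W_{x'}$ have at least $b+3\lambda$.
Again, $\sum_{x\in Y}|W_x|\geq b|Y|$.

By Lemma \ref{ltree}(i), Claims \ref{cres} and \ref{cdisj}, and (\ref{esize}),
$$n\geq|R|+\sum_{x\in Y}|W_x|\geq\frac{b}{k}\big(|D_1|+k|Y|\big)\geq\frac{b}{k}\,\gamma_{k,r}(G).\quad\Box$$

\medskip

\noindent It remains to describe the extremal graphs and the counterexamples.
A {\it tower of height $t$} is the $\kappa$-th power of a path of order $\kappa t+1$.
One end of the path is its {\it top}, and the $\kappa$ vertices at distance $t$ from the top form its {\it base}.

\medskip

\noindent {\it Proof of Theorem \ref{tmain}:}
(i) The upper bound is the case $\kappa=3$ of Theorem \ref{tgen}.
We show sharpness for every $\kappa$.
Suppose that a graph contains an induced tower of height $r+k-1$, and hence of order $b$, in which only the base has outside neighbors.
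Every set $D$ as in the definition of $\gamma_{k,r}$ contains a vertex within distance $r$ of the top.
This vertex lies in a connected set of $k$ vertices of $D$, and all of them belong to the tower.
Thus, $s$ disjoint towers of this kind force $\gamma_{k,r}\geq sk$.

By a facet, we mean a boundary edge of a maximal outerplanar graph if $\kappa=2$, a face of a triangulation if $\kappa=3$, and a facet of a stacked $\kappa$-polytope if $\kappa>3$.
Start with one tower, whose base is a facet.
Given a facet that consists of base vertices, list its vertices, and append $b$ new vertices to the list, joining each to its $\kappa$ predecessors.
This stays within the class, adds a tower whose base consists of the first $\kappa$ new vertices, and creates another facet of base vertices.
Repeating this gives graphs of order $sb$ with $\gamma_{k,r}\geq sk$.
Finally, appending fewer than $b$ vertices in the same way gives, for every $n\geq b$, a graph of order $n$ with $\gamma_{k,r}\geq k\lfloor n/b\rfloor$.

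\medskip

\noindent (ii) Let $J$ be the triangulation of order $7$ that arises from $K_4$ by inserting a vertex of degree $3$ into each of the three bounded faces.
A set meeting all nine bounded faces of $J$ contains, for each inserted vertex, this vertex or two of its neighbors.
Two vertices can achieve this for at most two of the inserted vertices, so such a set has order at least $3$.

Into each bounded face of $J$, put a tower of height $r+k-2$ whose outer triangle is its base.
Place any number of copies of the resulting graph, which has order $9b-20$, side by side, and add edges to obtain a triangulation.
Let $D$ be as in the definition of $\gamma_{k,r}$, and consider a component of $G[D]$ with a vertex within distance $r$ of the top of some tower.
Either this component lies in the tower, or it has at least $k-1$ vertices in the tower and contains a vertex of the surrounding face of $J$.
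Hence, each tower contains at least $k-1$ vertices of $D$, and at least $k$ if $D$ avoids its face.
It follows that each copy contains at least $9(k-1)+3$ vertices of $D$.
We may therefore take $c=\frac{9k-6}{9b-20}$.
The inequality $c>k/b$ is equivalent to $20k>6b$, that is, to $k>9r-6$. $\Box$

\medskip

\noindent By Theorem \ref{tmain}, the least radius from which on the bound $\frac{kn}{3(r+k)-2}$ holds for all plane triangulations grows linearly with $k$.
It would be interesting to find the right factor, and to decide whether $\gamma_{1,r}(G)\leq n/(3r+1)$ holds for all large triangulations and every $r\geq 2$.

\end{document}
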